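\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{\textit{#1}}\ \ }

\title{Stable Roommates with Diversity Preferences:\\ Short Proofs Without Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the roommate diversity problem, red and blue agents are split into rooms of size $s$, and each agent cares only about the fraction of red agents in her room. Boehmer and Elkind showed that deciding whether a (strongly) core stable, (strongly) exchange stable or envy-free outcome exists is fixed-parameter tractable with respect to $s$. They built three integer programs and invoked the algorithm of Lenstra and Kannan. We give one short, self-contained proof for all five solution concepts, which needs nothing beyond Gaussian elimination. The same argument covers the marriage variant and shows that finding and verifying Pareto optimal outcomes are fixed-parameter tractable, which they left open. We also give a short proof of their theorem for rooms of size two.
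\end{abstract}

\section{Introduction}
Dana runs a large summer school and has to divide the participants into teams of four. Some of them are mathematicians, the others are programmers, and each has told her which mixtures of the two they like best. Dana wants teams that will last: no four people should wish to leave together and start a team of their own. There are far too many divisions to try. She notices, however, that many of her teams will be copies of one another, with the same backgrounds and the same wishes. A complaint involves at most four teams. So once she has four copies of a team, further copies cannot create a complaint where there was none.

Dana faces the \emph{roommate diversity problem} of Boehmer and Elkind~\cite{BE}. Their main algorithmic result is that the existence of a stable outcome is fixed-parameter tractable (FPT) with respect to the room size $s$ \cite[Section~8]{BE}. In contrast, with general preferences, the existence of a core stable outcome is NP-complete already for $s=3$~\cite{NH}. In this paper, we show that Dana's observation and a little linear algebra suffice to prove their result.

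\runin{Our Contribution}
Our main result is a new proof of the FPT theorem (Theorem~\ref{thm:fpt}). We describe an outcome by the number of rooms of each composition. If the compositions that occur many times are linearly dependent, we can shift their multiplicities along the dependency without losing stability. Hence we may assume that they are independent. It then suffices to guess the small multiplicities, as the large ones are the unique solution of a linear system.

The argument never has to express stability by constraints, so it is the same for all five solution concepts. It takes about a page and relies on no external theorem. Table~\ref{tab} compares it with the original proof. We also shorten the proof of the other main positive result of~\cite{BE}, for $s=2$ (Theorem~\ref{thm:two}). Finally, we apply our method to Pareto optimality and to the marriage variant (Section~\ref{sec:ext}). We do not revisit the hardness results of~\cite{BE}.

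\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Boehmer and Elkind \cite{BE} & This paper\\
\midrule
Five solution concepts & three programs, two further modifications & one argument\\
Stability expressed by & disjunctive constraints, then linearized & its definition\\
Subroutine & Lenstra--Kannan algorithm & Gaussian elimination\\
Running time & $f(s)\cdot n$ & $f(s)\cdot n$\\
Pareto optimality & open & FPT\\
\bottomrule
\end{tabular}
\caption{The two proofs of the FPT theorem. In both, $f$ is doubly exponential; our bound on it is somewhat larger (see the end of Section~\ref{sec:param}).}
\label{tab}
\end{table}

\runin{Related Work}
Diversity preferences were introduced by Bredereck, Elkind and Igarashi~\cite{BEI}. The proof in~\cite{BE} groups agents with equal colors and preferences, as we do, and then applies integer programming in fixed dimension~\cite{Len,Kan}. Meeks and Rastegari~\cite{MR} had taken a similar route for matching problems with few types of agents.

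The closest later work that we know of is by Ganian et al.~\cite[Theorem~3]{GHKSS}, on Nash and individual stability in hedonic diversity games. They guess whether each composition of a coalition occurs zero, one or at least two times, observe that this decides stability, and pass the remaining problem to an integer programming algorithm. Our encoding and our locality step are analogues of theirs, but we need no such algorithm.

The exchange step is known in the theory of integer programming. Artmann et al.~\cite[Lemma~1]{AEGOVW} use it to show that some optimal solution has its large entries on linearly independent columns, and they recover these entries by Gaussian elimination. What we add is the observation that this step preserves stability, so that it can be applied directly to the set of stable outcomes. We prove it in full.

For $s=2$, we sort and pair agents as in~\cite{BE}, but replace the case analysis of their algorithm by a single maximization. Ge and Itoh~\cite{GI} maximized the same objective, through weighted matching, to obtain popular outcomes.

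\section{Preliminaries}
We write $\mathbb N=\{0,1,\dots\}$, $[t]=\{1,\dots,t\}$ and $[0,t]=\{0,\dots,t\}$.

\begin{definition}[\cite{BE}]
An instance $G$ of the \emph{roommate diversity problem} consists of a room size $s$, disjoint sets $R$ and $B$ of \emph{red} and \emph{blue} agents whose total number $n$ is divisible by $s$, and, for each agent $i$, a weak order $\succsim_i$ on $D=\{j/s: j\in[0,s]\}$.
\end{definition}

For $s=1$ there is nothing to choose, so we assume $s\ge2$. An \emph{outcome} $\pi$ partitions the agents into \emph{rooms} of size $s$, and $\pi(i)$ is the room of agent $i$. The \emph{fraction} of a set $S$ of $s$ agents is $\theta(S)=|S\cap R|/s$. A room is \emph{pure} if its members all have the same color, and \emph{mixed} otherwise. Given $\pi$, let $\theta_i=\theta(\pi(i))$. For agents $i,j$ in different rooms, let $\theta_{i\to j}=\theta((\pi(j)\setminus\{j\})\cup\{i\})$. The outcome $\pi$ is
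\begin{itemize}
\item \emph{core stable} if no set $S$ of $s$ agents has $\theta(S)\succ_i\theta_i$ for all $i\in S$;
\item \emph{strongly core stable} if no set $S$ of $s$ agents has $\theta(S)\succsim_i\theta_i$ for all $i\in S$, strictly for at least one;
\item \emph{exchange stable} if no $i,j$ in different rooms have $\theta_{i\to j}\succ_i\theta_i$ and $\theta_{j\to i}\succ_j\theta_j$;
\item \emph{strongly exchange stable} if no $i,j$ in different rooms have $\theta_{i\to j}\succ_i\theta_i$ and $\theta_{j\to i}\succsim_j\theta_j$;
\item \emph{envy-free} if no $i,j$ in different rooms have $\theta_{i\to j}\succ_i\theta_i$.
\end{itemize}
In each case, we call a forbidden set or pair a \emph{violation}. A violation consists of at most $s$ agents, and the rooms that it does not meet play no part in its definition.

An outcome is \emph{Pareto optimal} if no other outcome is weakly better for every agent and strictly better for some agent. A problem is \emph{FPT} with respect to $s$ if it can be solved in time $f(s)\cdot n^{O(1)}$ for a computable function $f$.

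\section{Rooms Of Size Two}
We begin with $s=2$, where the main decision is how many mixed rooms to form. This section is independent of the later ones.

\begin{theorem}[{\cite[Section~3]{BE}}]\label{thm:two}
For $s=2$ and arbitrary weak orders, an outcome that is simultaneously Pareto optimal, core stable and exchange stable exists and can be found in linear time.
\end{theorem}

\begin{proof}
Let $u(i)$ be $1$, $0$ or $-1$ according to whether agent $i$ strictly prefers a mixed room to a pure room of her color, is indifferent, or strictly prefers the pure room. The \emph{score} of an outcome is the sum of $u$ over the agents in mixed rooms. A Pareto improvement raises the score, so every outcome of maximum score is Pareto optimal.

\runin{Construction}
List the red agents as $r_1,r_2,\dots$ and the blue agents as $b_1,b_2,\dots$, both by non-increasing $u$. Let $h=\min\{|R|,|B|\}$. The possible numbers of mixed rooms are the $m\in[0,h]$ with $m\equiv h\pmod 2$. For such $m$, let $\pi_m$ pair $r_j$ with $b_j$ for $j\in[m]$ and put all other agents into pure rooms. Its score is $w_1+\dots+w_m$, where $w_j=u(r_j)+u(b_j)$, and no outcome with $m$ mixed rooms scores more.

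Let $\alpha$ be the number of $j\in[h]$ with $u(r_j)=u(b_j)=1$, and let $\gamma\ge\alpha$ be the number of $j\in[h]$ with $u(r_j),u(b_j)\ge0$. Both sets of indices are initial segments of $[h]$. If $m\ge\gamma+2$, then $w_{m-1},w_m\le0$, so $\pi_{m-2}$ scores at least as much as $\pi_m$. If $m<\alpha$, then $m+2\le h$ by parity and $w_{m+1}+w_{m+2}\ge2-2=0$, so $\pi_{m+2}$ scores at least as much as $\pi_m$. Steps of length two cannot jump over the interval from $\alpha$ to $\gamma+1$. Hence some $\pi_m$ with $\alpha\le m\le\gamma+1$ has maximum score. Bucket sort and prefix sums find it in linear time.

\runin{Stability}
Suppose that $i$ and $j$ violate core or exchange stability of this $\pi_m$. Both strictly improve, so they are in different rooms, and each of them switches between pure and mixed.

If both leave pure rooms for mixed ones, they have different colors and $u(i)=u(j)=1$. Then $u(r_{m+1})=u(b_{m+1})=1$, contradicting $m\ge\alpha$.

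If both leave mixed rooms, then two mixed rooms contain an agent with $u=-1$. This contradicts $m\le\gamma+1$.

Otherwise, say, $i$ goes from mixed to pure and $j$ from pure to mixed. This must be a swap, in which $i$ forms a pure room with the former roommate of $j$. So $i$ and $j$ have the same color, and $i$ precedes $j$ in their list. But $u(i)=-1<1=u(j)$, a contradiction.
\end{proof}

\section{Parameterized Analysis}\label{sec:param}
For larger rooms, stable outcomes need not exist~\cite{BE}. We now prove the main theorem, which comprises the three theorems of \cite[Section~8]{BE}.

\begin{theorem}\label{thm:fpt}
For each of core stability, strong core stability, exchange stability, strong exchange stability and envy-freeness, one can decide whether an instance has an outcome with this property, and find one if so, in time $f(s)\cdot n$ for a computable function $f$.
\end{theorem}

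\begin{proof}
Fix one of the five properties, and call an outcome \emph{stable} if it has this property. We compute a short list of outcomes that contains a stable one whenever one exists.

\runin{Encoding}
The \emph{kind} of an agent consists of her color and her preference relation. Let $T$ be the set of all possible kinds, and let $v\in\mathbb N^T$ count the agents of each kind in $G$. A \emph{pattern} is a vector $p\in\mathbb N^T$ whose entries sum to $s$; it records how many agents of each kind a room contains. The set $P$ of patterns is finite and depends only on $s$.

A \emph{plan} is a vector $x\in\mathbb N^P$, standing for $x_p$ rooms of each pattern $p$. Every plan describes an outcome of some instance, uniquely up to renaming the agents, so we may speak of stable plans. The outcomes of $G$ are described by exactly the plans that \emph{fit} $G$, meaning that
\[
\sum_{p\in P}x_p\,p=v .
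\]
Given a fitting plan, we obtain an outcome by filling its rooms with agents of the prescribed kinds.

\runin{Locality}
For any two plans $x$ and $y$,
\begin{equation}\label{eq:local}
\text{if $x$ is stable and $\min\{y_p,s\}\le x_p$ for all $p\in P$, then $y$ is stable.}
\end{equation}
Indeed, a violation in $y$ meets at most $s$ rooms, and thus at most $\min\{y_p,s\}\le x_p$ rooms of each pattern $p$. So $x$ contains distinct copies of these rooms, and the corresponding agents form a violation in $x$.

\runin{Independence}
For each linearly dependent set $Q\subseteq P$, compute a nonzero vector $z^Q\in\mathbb Z^P$ that vanishes outside $Q$ and satisfies $\sum_p z^Q_p\,p=0$. Let $M\ge s$ be an integer bounding the absolute values of all entries of these finitely many vectors. It depends only on $s$. Call a pattern $p$ \emph{frequent} in $x$ if $x_p\ge M$, and call $x$ \emph{basic} if its frequent patterns are linearly independent.

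Suppose that $G$ has a stable outcome. Fix an order on $P$, and let $x$ be the lexicographically smallest stable plan that fits $G$. We claim that $x$ is basic. Otherwise, let $Q$ be its set of frequent patterns, and consider $x+z^Q$ and $x-z^Q$. Both are nonnegative by the choice of $M$, and both fit $G$. Both are stable by \eqref{eq:local}, because they agree with $x$ outside $Q$ and $x_p\ge s$ on $Q$. One of them is lexicographically smaller than $x$, a contradiction.

\runin{Algorithm}
For each $c\in[0,M]^P$, let $Q=\{p:c_p=M\}$. If $Q$ is linearly independent, then the system
\begin{equation}\label{eq:sys}
\sum_{p\in P}x_p\,p=v,\qquad x_p=c_p\ \text{ for all }p\notin Q
\end{equation}
has at most one rational solution. Find it by Gaussian elimination, and list it if it is nonnegative and integral. Every listed vector is a fitting plan. Every basic fitting plan $x$ is listed, namely for $c_p=\min\{x_p,M\}$. So $G$ has a stable outcome if and only if some listed plan is stable.

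By \eqref{eq:local}, applied in both directions, a listed plan $x$ is stable if and only if the plan $(\min\{x_p,s\})_{p\in P}$ is stable. The latter has at most $s|P|$ rooms, so we can test it by brute force.

The list has at most $(M+1)^{|P|}$ members. The dimensions and coefficients of \eqref{eq:sys} are bounded in terms of $s$, and only $v$, whose entries are at most $n$, depends on the agents. Computing $v$, solving the systems, running the tests and filling the rooms therefore take time $f(s)\cdot n$ for a computable $f$.
\end{proof}

The theorem needs no explicit bound on $f$, but one is easy to give. We have $|T|\le2(s+1)^{s+1}$ and $|P|\le|T|^s$. Cramer's rule, applied to a minimal dependent subset of $Q$, yields a vector $z^Q$ whose nonzero entries are, up to sign, minors of the matrix of patterns. As patterns have Euclidean length at most $s$, Hadamard's inequality allows $M=s^{|T|}$. Thus $f(s)=2^{2^{O(s^2\log s)}}$. The number of variables stated in~\cite{BE} gives $2^{2^{O(s^2)}}$, so our proof is simpler but our algorithm is not faster.

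\section{Extensions}\label{sec:ext}
The list in the proof of Theorem~\ref{thm:fpt} does not depend on the solution concept. Moreover, its construction works for any finite sets of kinds and patterns that can be computed from $s$. We use this twice, first for a question left open in \cite[Section~8]{BE}.

\begin{theorem}\label{thm:pareto}
Finding a Pareto optimal outcome, and deciding whether a given outcome is Pareto optimal, are FPT with respect to $s$.
\end{theorem}

\begin{proof}
Let the utility of an agent be the number of fractions in $D$ that she ranks strictly below that of her room. The \emph{welfare} of an outcome is the sum of these utilities. It is a linear function of the plan, and every Pareto improvement raises it.

Let $x$ be the lexicographically smallest fitting plan of maximum welfare. If its set $Q$ of frequent patterns were dependent, then $x+z^Q$ and $x-z^Q$ would be fitting plans with average $x$. Both would have maximum welfare, and one would be lexicographically smaller than $x$. So $x$ is basic. A listed plan of largest welfare is therefore Pareto optimal.

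To test a given outcome $\pi$, include $\theta(\pi(i))$ in the kind of each agent $i$. Keep only the patterns in which every member weakly prefers the fraction of the pattern to her recorded fraction. The fitting plans now describe exactly the outcomes in which nobody is worse off than in $\pi$. We compute their maximum welfare as above, and $\pi$ is Pareto optimal if and only if it attains this value.
\end{proof}

In the \emph{marriage diversity problem}, the agents are also divided into $s$ categories of equal size. Rooms and deviating coalitions must contain one agent from each category, and only agents of the same category may swap. We recover the FPT result of \cite[Section~10]{BE}.

\begin{corollary}
For the marriage diversity problem, deciding whether a (strongly) core stable or a (strongly) exchange stable outcome exists is FPT with respect to $s$.
\end{corollary}

\begin{proof}
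Include the category of an agent in her kind, and keep only the patterns with one agent from each category. A violation still meets at most $s$ rooms and is inherited by copies of these rooms. So \eqref{eq:local} holds, and the rest of the proof of Theorem~\ref{thm:fpt} is unchanged.
\end{proof}

\section{Conclusions And Future Directions}
The tractability of the roommate diversity problem for small rooms rests on two facts: there are few kinds of agents, and instability is always visible in a few rooms. Given these, one exchange argument reduces the problem to linear equations.

Boehmer and Elkind asked for algorithms that avoid integer programming, with practical speed in mind. Ours calls no integer programming solver, but it is far from practical. It would be interesting to find an equally short argument that gives a running time of $2^{\mathrm{poly}(s)}\cdot n^{O(1)}$.

\end{document}
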